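\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}
\title[Pluri-theta divisors and invariant vector fields]
{Pluri-theta divisors and invariant vector fields in characteristic $p>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Hacon's theorem that
$(X,\frac{1-\epsilon}{m}D)$ is strongly $F$-regular whenever $(X,\Theta)$ is a
principally polarized abelian variety in characteristic $p>0$, $D\in|m\Theta|$
and $0<\epsilon<1$. In place of generic vanishing and the Fourier-Mukai
transform, we use the fact that commuting matrices have a common eigenvector.
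\end{abstract}

\maketitle

\section{Introduction}
A principally polarized abelian variety (PPAV) is an abelian variety $X$
together with an effective ample divisor $\Theta$ which is the only member of
its linear system. Over $\mathbb C$, Koll\'ar proved that $(X,\Theta)$ is log
canonical \cite[17.13]{Kollar95}, and Ein and Lazarsfeld proved the same for
$(X,\frac1mD)$ where $D\in|m\Theta|$ is any pluri-theta divisor
\cite[3.5]{EL97}. In this note we give an elementary proof of the positive
characteristic version, which is due to Hacon \cite[1.1]{Hacon11}.

\begin{thm}[Hacon]\label{t-main}
Suppose that $k$ is an algebraically closed field of characteristic $p>0$ and
$(X,\Theta)$ is a PPAV over $k$. For every integer $m>0$, every
$D\in|m\Theta|$ and every rational $0<\epsilon<1$, the pair
$(X,\frac{1-\epsilon}{m}D)$ is strongly $F$-regular.
\end{thm}

\begin{rmk}
We deduce the theorem from the following statement (Claim \ref{c-main}): if
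$n<q=p^e$, then no divisor in $|n\Theta|$ has a local equation in the Frobenius
power $\m_x^{[q]}$ of the maximal ideal of a point $x$. This also gives the
multiplicity bound of \cite{Hacon11} directly. Indeed, let $g=\dim X$. Since
$\m_x^{g(q-1)+1}\subset\m_x^{[q]}$, we have
$\lfloor\frac{q-1}{m}\rfloor\cdot{\rm mult}_x(D)\leq g(q-1)$, and letting
$q\to\infty$ yields ${\rm mult}_x(D)\leq mg$.
\end{rmk}

\begin{rmk}
The methods of \cite{Hacon11} have since grown into a generic vanishing theory
for Cartier modules \cite{HP16}, \cite{HP22}, \cite{Baudin25}. That theory,
which also rests on the Fourier-Mukai transform, gives finer results when
$\Theta$ is irreducible and $X$ has no supersingular factors (see
\cite{Watson16} and \cite{HP22}). We do not reprove those results.
\end{rmk}

The simplest earlier proof of Theorem \ref{t-main} known to us is the original
one. It combines the non-$F$-pure ideal $\sigma$, Serre vanishing in a family,
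a result of Pareschi and Popa on tensor products, and Mukai's inversion
theorem, in order to show that a general translate of $\Theta$ contains the
zero locus of $\sigma$. From that proof and its predecessors over $\mathbb C$
we keep the final observation, that a general translate of $\Theta$ misses any
given point.

The rest is replaced by a way of dividing divisors by $p$. The invariant vector
fields of $X$ act on those sections of $\OO_X(pL)$ that lie in a Frobenius
power $J^{[p]}$ of an ideal $J$. The divisor of a common eigenvector has the
form $pE'$, and the equation of $E'$ lies in $J$. Starting from $\m_x^{[q]}$
and a divisor algebraically equivalent to $q\Theta$, we arrive in $e$ steps at
a translate of $\Theta$ through $x$. For a general linear equivalence class
this is impossible. Beyond linear algebra, the only inputs are the freeness of
Frobenius on a smooth variety and the textbook facts (A1)--(A3) below.

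\section{Preliminaries}
We fix an algebraically closed field $k$ of characteristic $p>0$ and an abelian
variety $X$ of dimension $g>0$ over $k$. All points are closed, $F$ is the
absolute Frobenius, and $q=p^e$ with $e\geq0$. Given a point $x\in X$, we write
$(R,\m)$ for its local ring. If $J\subset R$ is an ideal, then $J^{[q]}$ is the
ideal generated by the $q$-th powers of the elements of $J$. We say that an
effective divisor {\bf vanishes on $J$} if its local equation at $x$ belongs
to $J$.

\subsection{Strong $F$-regularity}
Let $\Delta\geq0$ be a $\Q$-divisor on $X$. Locally, the {\bf test ideal}
$\tau(X,\Delta)$ is the smallest non-zero ideal $I$ such that
$\phi(F^e_*I)\subset I$ for all $e>0$ and all $\OO_X$-linear maps
$\phi:F^e_*\OO_X(\lceil(q-1)\Delta\rceil)\to\OO_X$. The pair $(X,\Delta)$ is
{\bf strongly $F$-regular} if $\tau(X,\Delta)=\OO_X$. This holds as soon as the
following condition is satisfied at every point $x$, as one sees by taking $c$
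in the stalk of the test ideal.
\begin{itemize}
\item[$(*)$] For every $0\ne c\in R$ there are an integer $e>0$ and an
$R$-linear map $\phi:F^e_*R(\lceil(q-1)\Delta\rceil)\to R$ with $\phi(c)=1$.
\end{itemize}

Let $z_1,\dots,z_g$ generate $\m$. As $R$ is regular, the finite $R$-module
$F^e_*R$ is free \cite{Kunz69}. By Nakayama's lemma, the monomials $z^\alpha$
with $0\leq\alpha_i<q$ are a basis. Thus every $h\in R$ has a unique expansion
$$h=\sum_\alpha\pi_\alpha(h)^q\,z^\alpha,$$
and the maps $\pi_\alpha:F^e_*R\to R$ are $R$-linear. Consequently
$h\in J^{[q]}$ if and only if $\pi_\alpha(h)\in J$ for all $\alpha$. We need
two special cases, the second of which is the easy half of Fedder's criterion
\cite{Fedder83}.
\begin{itemize}
\item[(F1)] If $f^p\in J^{[p]}$, then $f=\pi_0(f^p)\in J$ (here $q=p$).
\item[(F2)] If $h\notin\m^{[q]}$, then some $\pi_\alpha(h)$ is a unit, so there
is an $R$-linear map $\psi:F^e_*R\to R$ with $\psi(h)=1$.
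\end{itemize}

\subsection{Abelian varieties and invariant vector fields}
The following facts can be found in \cite[\S\S4, 6, 8, 11, 16]{Mumford70}.
\begin{itemize}
\item[(A1)] The tangent bundle of $X$ is trivialized by translation invariant
vector fields $\partial_1,\dots,\partial_g$, and these commute.
\item[(A2)] For $n>0$, the multiplication map $n_X:X\to X$ is surjective. Every
torsion line bundle belongs to ${\rm Pic}^0(X)$.
\item[(A3)] If $(X,\Theta)$ is a PPAV and $\Theta_a$ denotes the translate
$\Theta+a$, then $a\mapsto\OO_X(\Theta_a-\Theta)$ is a group isomorphism
$X(k)\to{\rm Pic}^0(X)$.
\end{itemize}

The next proposition is the key step.

\begin{prop}\label{p-root}
Let $L$ be a divisor on $X$, let $x\in X$ and let $J\subset R=\OO_{X,x}$ be an
ideal. If some member of $|pL|$ vanishes on $J^{[p]}$, then there is an
effective divisor $E'$ which vanishes on $J$ and satisfies $pE'\sim pL$.
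\end{prop}

\begin{proof}
Moving $L$ in its linear equivalence class, we may assume that $x$ is not in
its support. Then $H^0(X,\OO_X(pL))$, viewed as a space of rational functions,
is contained in $R$, and each non-zero element $h$ is a local equation at $x$
for the divisor $pL+{\rm div}(h)$. By hypothesis, the finite dimensional vector
space
$$V=H^0(X,\OO_X(pL))\cap J^{[p]}$$
is non-zero. Both $\OO_X(pL)$ and $J^{[p]}$ are locally generated by $p$-th
powers of rational functions, and $\partial_i(v^pw)=v^p\partial_i(w)$. Hence
each $\partial_i$ maps $V$ to itself. These operators commute and $k$ is
algebraically closed, so there is a non-zero $h\in V$ with
$$\partial_ih=\lambda_ih,\qquad\lambda_i\in k,\qquad i=1,\dots,g.$$

We check that the order $\nu$ of $h$ along any prime divisor $P$ is divisible
by $p$. At a general point $y\in P$, write $h=wz^\nu$, where $w$ is a unit and
$z$ is a local equation for $P$. As $P$ is smooth at $y$, by (A1) there is an
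$i$ such that $(\partial_iz)(y)\neq0$. The equation $\partial_ih=\lambda_ih$
can be rewritten as
$$\nu\,\partial_iz=z\,(\lambda_i-w^{-1}\partial_iw).$$
The right hand side vanishes at $y$, and so $\nu=0$ in $k$.

Therefore $pL+{\rm div}(h)=pE'$ for an effective divisor $E'$ with integer
coefficients. If $f$ is a local equation for $E'$ at $x$, then $f^p$ is a unit
multiple of $h\in J^{[p]}$, and $f\in J$ by (F1).
\end{proof}

\begin{rmk}
The ingredients of this proof are familiar. The link between regular
logarithmic forms $dh/h$ and $p$-torsion divisor classes goes back to Cartier
and Serre (cf. \cite{Serre58}). Over $\mathbb C$, differentiation of sections
is applied to theta divisors in \cite{Lozovanu24}, and the action of the theta
group on sections vanishing along an invariant subscheme is used in
\cite{Pareschi25}. The proposition itself reflects the known structure of
$F_*\OO_X$, which is an iterated extension of $p$-torsion line bundles (cf.
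\cite{Mukai78}, and \cite{ST16} for the ordinary case). We use none of these
results.
\end{rmk}

\section{Main result}

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $\Delta=\frac{1-\epsilon}{m}D$ and fix a point $x\in X$ with local ring
$(R,\m)$. We will deduce $(*)$ from the following statement, which is proved
below.

\begin{claim}\label{c-main}
If $0\leq n<q=p^e$, then no member of $|n\Theta|$ vanishes on $\m^{[q]}$.
\end{claim}

Let $0\neq c\in R$ and let $f\in R$ be a local equation for $D$. Since $\Theta$
is ample, for some $r>0$ there is a divisor $C\in|r\Theta|$ which contains the
divisor of zeros of the rational function $c$. Choose $q=p^e$ with
$\epsilon(q-1)\geq r+m$ and put $N=\lceil(q-1)\frac{1-\epsilon}{m}\rceil$. Then
$C+ND\in|n\Theta|$, where
$$n=r+mN\leq r+m+(1-\epsilon)(q-1)\leq q-1.$$
The local equation of $C+ND$ is a multiple of $cf^N$, so $cf^N\notin\m^{[q]}$
by Claim \ref{c-main}. By (F2) there is an $R$-linear map $\psi:F^e_*R\to R$
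with $\psi(cf^N)=1$. As $ND\geq\lceil(q-1)\Delta\rceil$, multiplication by
$f^N$ sends $R(\lceil(q-1)\Delta\rceil)$ into $R$. The map
$\phi(h)=\psi(f^Nh)$ is therefore as required in $(*)$.
\end{proof}

\begin{proof}[Proof of Claim \ref{c-main}]
For $q=1,p,p^2,\dots$ let
$$S_q=\{a\in X\ :\ \text{some member of }|(q-1)\Theta+\Theta_a|
\text{ vanishes on }\m^{[q]}\}.$$
The only member of $|\Theta_a|$ is $\Theta_a$, so
$S_1=\{x-y\ :\ y\in{\rm Supp}\,\Theta\}$ is closed of dimension $g-1$.

We show that $S_{pq}\subset p_X(S_q)$. Let $a\in S_{pq}$. By (A2) we may write
$a=pb$. Put $L=(q-1)\Theta+\Theta_b$, so that $pL\sim(pq-1)\Theta+\Theta_a$ by
(A3). Proposition \ref{p-root}, with $J=\m^{[q]}$ and $J^{[p]}=\m^{[pq]}$,
gives an effective divisor $E'$ vanishing on $\m^{[q]}$ such that
$p(E'-L)\sim0$. By (A2) and (A3) we have $E'-L\sim\Theta_u-\Theta$ for a point
$u$ with $pu=0$, and hence
$$E'\sim(q-1)\Theta+\Theta_{b+u}.$$
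Thus $b+u\in S_q$ and $a=p(b+u)$, which proves the inclusion.

By induction $S_q\subset q_X(S_1)$. The latter set has dimension at most $g-1$,
and so $S_q\neq X$. On the other hand, if $n<q$ and $E\in|n\Theta|$ vanished on
$\m^{[q]}$, then so would the effective divisor $E+(q-1-n)\Theta+\Theta_a$ for
every $a\in X$. This would give $S_q=X$, a contradiction.
\end{proof}

\end{document}
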